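\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\Nm}{\mathbf{N}^l_m\mathbf{X}}
\newcommand{\Np}{\mathbf{N}^p_m\mathbf{X}}
\newcommand{\Ns}{\mathbf{N}^l\mathbf{X}}
\newcommand{\opa}{\mathord{\circledast}}
\newcommand{\In}{\mathsf{I}}
\newcommand{\El}{\mathsf{E}}
\newcommand{\We}{\mathsf{W}}
\newcommand{\Co}{\mathsf{C}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rul}[3]{\dfrac{#1}{#2}\;#3}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Strong normalization for generalized calculi]{Strong normalization and its ordinal for generalized single and multi-conclusion natural deduction}
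\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zach showed that the multi-conclusion natural deduction systems for arbitrary truth-functional connectives normalize weakly by local conversions. We show that, if substitution is defined without superfluous weakenings, every sequence of these conversions has only finitely many steps other than exchanges of adjacent eliminations. Both qualifications are necessary. The resolution refutation that removes a detour may be chosen anew at each step. The method also gives strong normalization for the generalized lambda calculi and for the classical single-conclusion systems, which settles both of Zach's conjectures. All reduction trees have height less than~$\varepsilon_0$. This bound is optimal already for the biconditional, and consequently the theorem is not provable in~$\mathsf{ACA}_0$.
\end{abstract}

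\maketitle

\section{Introduction}

A normalization theorem says that the detours in a derivation can be removed if they are taken in a suitable order. A strong normalization theorem says that any order will do. For the familiar connectives both hold, and one may ask how much of this is owed to the particular rules and how much to their general form.

For normalization the question was answered by \citet{Zach2021}, building on \citet{BFZ1993}. He reads the premises of a rule as clauses. The clauses of an introduction and of an elimination rule for the same connective are jointly unsatisfiable, and a resolution refutation of them shows how to remove a detour. His main theorem is that in the resulting multi-conclusion system $\Nm$, \emph{some} sequence of local conversions takes any derivation to a normal one. He also makes two conjectures: that the single-conclusion system with the classical absurdity rule, $\Ns+\bot_C$, normalizes, and that the typed lambda calculus corresponding to $\Ns$ normalizes strongly.

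The closest later work concerns the truth table natural deduction of \citet{GH2017}. Its intuitionistic version was shown to normalize strongly by \citet{GGH2019}, and by another method by \citet{Abel2021}. For its classical version, \citet{GH2023} proved normalization by way of a multi-conclusion calculus. In those rules each minor premise proves or discharges a single argument of the connective, so a detour is removed by matching one premise with another. With arbitrary clauses, a refutation may compose many premises and use each many times. For the usual connectives, strong normalization of classical natural deduction is well known \citep{Stalmarck1991,Parigot1997,DN2003}. The classical conversions in that work are global: an elimination is carried to all its destinations at once. Zach's conversions move it past one inference at a time, and several eliminations may be in transit together.

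We prove strong normalization for Zach's systems. In the multi-conclusion case two qualifications are unavoidable. One of the conversions exchanges two adjacent eliminations, and can be repeated forever; we call it a \emph{swap}. Less obviously, Zach's definition of substitution adds weakenings to every initial sequent, and we show that this permits a reduction with infinitely many detour conversions. Once these weakenings are left out, nothing else goes wrong. Every reduction sequence then has only finitely many steps other than swaps, and a normal form is reached without any swaps (Theorem~\ref{thm:main}). In the single-conclusion systems neither qualification is needed, and we obtain both conjectures (Corollary~\ref{cor:lambda} and Theorem~\ref{thm:classical}). For $\bot_C$ we prove strong normalization, and negation may be primitive or defined in any way that simulates its rules.

No restriction is placed on the refutations. A single detour may therefore have infinitely many reducts, and the height of a reduction tree is an ordinal which need not be finite. We show that it is always less than $\varepsilon_0$, and that no smaller bound holds even for the textbook rules for the biconditional (Theorems~\ref{thm:upper} and~\ref{thm:lower}). So, unlike its counterpart for the simply typed lambda calculus, the general theorem has no arithmetical proof.

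We interpret derivations by monotone functionals, a method due to \citet{Gandy1980} and applied to permutative conversions by \citet{PS1995}. Our functionals take ordinal values, and their types are those of a call-by-name continuation semantics \citep[cf.][]{SR1998}. They are chosen so that moving an elimination leaves the value unchanged, while the finite part of the value bounds the number of eliminations.

We first fix the rules and conversions (\S\ref{sec:rules}) and give the two infinite reductions (\S\ref{sec:infinite}). We then define the interpretation (\S\ref{sec:values}) and prove the main theorem (\S\ref{sec:sn}). The intuitionistic and classical single-conclusion systems follow (\S\S\ref{sec:single}--\ref{sec:classical}). We conclude with the ordinal bounds (\S\ref{sec:ordinals}) and the extension to quantifiers (\S\ref{sec:quantifiers}). The two-sided substitution of free deduction is not considered.

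\section{Multi-conclusion rules and conversions}
\label{sec:rules}

A \emph{clause} for an $n$-ary connective $\opa$ is a sequent $\Pi\vdash\Lambda$ whose sides are finite lists of the variables $p_1,\dots,p_n$. Repetitions are allowed. A rule for $\opa$ is given by a finite list of clauses. Throughout, $X$ is a set of connectives, each with a set of introduction rules and a set of elimination rules. Following \citet{AL2001}, we call $X$ \emph{coherent} if the clauses of any introduction rule and any elimination rule for the same connective are jointly unsatisfiable. The rules that Zach obtains from truth tables, split or not, are coherent.

A sequent $\Gamma\vdash\Delta$ of $\Nm$ consists of a finite set of labelled formulas $x\colon A$ and a finite multiset of formulas. We call the members of $\Delta$ \emph{occurrences} and denote them by $\alpha,\beta,\gamma$. The initial sequents are $x\colon A\vdash A$, and the structural rules are
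\[
\rul{\Gamma\vdash\Delta}{\Gamma\vdash\Delta,A}{\We}
\qquad
\rul{\Gamma\vdash\Delta,A,A}{\Gamma\vdash\Delta,A}{\Co}
\qquad
\rul{\Gamma_1\vdash\Delta_1,A\quad x\colon A,\Gamma_2\vdash\Delta_2}{\Gamma_1,\Gamma_2\vdash\Delta_1,\Delta_2}{\cut}.
\]
An introduction or elimination rule with clauses $\Pi_j\vdash\Lambda_j$ ($1\le j\le m$) has the form
\[
\rul{\cdots\quad\Pi_j,\Gamma_j\vdash\Delta_j,\Lambda_j\quad\cdots}{\Gamma_1,\dots,\Gamma_m\vdash\Delta_1,\dots,\Delta_m,\opa(\vec A)}{\In}
\]
or
\[
\rul{\Gamma_0\vdash\Delta_0,\opa(\vec A)\qquad\cdots\quad\Pi_j,\Gamma_j\vdash\Delta_j,\Lambda_j\quad\cdots}{\Gamma_0,\dots,\Gamma_m\vdash\Delta_0,\dots,\Delta_m}{\El}.
\]
Here $A_i$ is put for $p_i$, and the entries of $\Pi_j$ carry distinct labels, which are discharged. Any discharge may be vacuous. Discharged labels are treated as bound variables and renamed as needed. The first premise of $\El$ is \emph{major}, the others are \emph{minor}.

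The occurrences in the $\Lambda_j$ are \emph{auxiliary}, those in $\Delta$ and the $\Delta_j$ are \emph{side} occurrences, and the one displayed in the conclusion of $\We$, $\Co$ or $\In$ is \emph{principal}. Each side occurrence of a premise has a specified \emph{descendant} in the conclusion, of which it is an \emph{ancestor}. The two contracted occurrences of $\Co$ have the principal one as their common descendant.

We use a linear notation for derivations. A label $x$ stands for its initial sequent. In $\In(L)$ and $\El_\alpha(\delta;M)$, the lists $L$ and $M$ consist of the derivations of the premises and of the minor premises, respectively, and $\alpha$ is the eliminated occurrence in the end-sequent of~$\delta$. We write $\Delta_L$ and $\Delta_M$ for the side occurrences of these premises. In $\cut_\alpha(\delta_1,x.\delta_2)$, the occurrence $\alpha$ is cut against the label~$x$.

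A \emph{maximal segment} is a sequence of occurrences, each the descendant of the one before, which leads from the principal occurrence of an $\In$ or a $\We$ to an eliminated occurrence. A derivation is \emph{normal} if it has no cuts and no maximal segments. It is \emph{fully normal} if it has no cuts and every major premise is an initial sequent \citep[cf.][]{Plato2001}. Fully normal derivations are normal.

A \emph{refutation} is a finite tree of sequents in the variables $p_1,\dots,p_n$, with labelled antecedents, which leads from arbitrary leaves to the empty sequent by $\cut$ and~$\Co$. It \emph{fits} $L,M$ if each leaf is assigned a premise in $L$ or $M$, and is obtained by labelling the clause of that premise. Two entries of the same variable may get the same label, and entries which are discharged vacuously may be omitted. If $r$ fits $L,M$, we obtain a derivation $r[L,M]$ as follows. Put $A_i$ for $p_i$, place on each leaf a copy of the derivation of its premise with the discharged labels renamed as in the leaf, and carry the remaining formulas down.

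If $X$ is coherent, an introduction and an elimination of the same formula always have a fitting refutation. Take a resolution refutation of their clauses, label every $p_i$ in an antecedent by $x_i$, and contract repeated variables in succedents.

Finally, suppose $\delta_1$ ends in $\Gamma_1\vdash\Delta_1,A$. We obtain $\delta_2[\delta_1/x]$ from $\delta_2$ by replacing each initial sequent with the open label $x\colon A$ by a copy of $\delta_1$, and carrying $\Gamma_1$ and the copies of $\Delta_1$ down.

\begin{defn}\label{def:conv}
The \emph{conversions} are the following.
\begin{enumerate}
\item \emph{Detour.} If $\alpha$ is principal in $\In(L)$, replace $\El_\alpha(\In(L);M)$ by $r[L,M]$, for any refutation $r$ which fits $L,M$.
\item \emph{Substitution.} Replace $\cut_\alpha(\delta_1,x.\delta_2)$ by $\delta_2[\delta_1/x]$.
\item \emph{Erasure.} If $\alpha$ is principal in $\We(\delta)$, replace $\El_\alpha(\We(\delta);M)$ by $\delta$.
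\item \emph{Duplication.} If $\alpha$ results from contracting $\alpha'$ and $\alpha''$, replace $\El_\alpha(\Co(\delta);M)$ by $\El_{\alpha''}(\El_{\alpha'}(\delta;M);M)$.
\item \emph{Permutation.} If $\mathsf J$ is any inference and $\alpha$ descends from a side occurrence of its premise $\delta$, replace $\El_\alpha(\mathsf J(\dots,\delta,\dots);M)$ by $\mathsf J(\dots,\El_\alpha(\delta;M),\dots)$.
\end{enumerate}
In each case the original succedent is then restored. An occurrence which now has several copies is recovered by contractions, and one which has none by a single weakening. A conversion may be applied to any subderivation. If open assumptions are lost, their discharges become vacuous.

A permutation is a \emph{swap} if $\mathsf J$ is an elimination and $\delta$ ends in its major premise. All other conversions are \emph{proper}.
\end{defn}

These are the transformations of \citet[\S7]{Zach2021}, without his conditions on where and in what order they are applied. His step for a detour is~(1) followed by instances of~(2). The one difference lies in the definition of substitution, to which we turn next.

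\section{Two infinite reductions}
\label{sec:infinite}

Both examples use only negation, whose introduction rule has the clause $p_1\vdash{}$ and whose elimination rule has the clause ${}\vdash p_1$. Let $x,y$ be labels of an atom $P$, and let $\We$ always weaken by $\lnot P$.

In the derivation
\[
\El(\El(\We(\We(y));y);y)
\]
both eliminations end maximal segments. The lower one can be swapped with the upper one, after which the same is true again. So swaps alone give an infinite reduction.

Now consider substitution as defined by \citet[\S6]{Zach2021}. It differs from ours in that every initial sequent of $\delta_2$ which is \emph{not} replaced by $\delta_1$ is weakened by~$\Delta_1$. These copies of $\Delta_1$ are contracted with the others. Call this \emph{padded} substitution. It lets an elimination enter any part of a derivation, including a copy of its own minor premise. The example that \citet{Mellies1995} gave for explicit substitutions rests on the same phenomenon, and we adapt his idea.

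\begin{prop}\label{prop:padded}
With padded substitution, there is a reduction sequence which contains infinitely many detour conversions.
\end{prop}

\begin{proof}
For derivations $a,b$ with succedent $P$, let $G(a,b)=\El(\We(a);b)$. Put
\begin{align*}
s&=\El\bigl(\El(\In(x.x);\We(y));\,y\bigr),\\
D(b)&=\El\bigl(\El(\In(x.G(x,b));\We(y));\,G(y,b)\bigr).
\end{align*}
In both, the inner displayed $\El$ eliminates the $\lnot P$ introduced by $\In$, and the outer one eliminates the $\lnot P$ of the minor premise $\We(y)$. If $b$ derives $y\colon P\vdash P$, so do $s$ and $D(b)$.

Suppose $b$ has $s$ as a subderivation, and let $b'=G(y,b)$. Convert the displayed detour of $D(b)$ and perform the padded substitution of $\We(y)$ for $x$ in $G(x,b)$. Every initial sequent of $G(y,b)$ is now followed by a new weakening, and the new occurrences of $\lnot P$ are contracted into the one which the outer $\El$ eliminates. Move this $\El$ up by permutations and duplications, until a copy stands directly below each new weakening. This removes the new contractions, and creates no others, since its minor premise $b'$ has no side occurrences.

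In effect, each initial sequent $z$ of $G(y,b)$ has been replaced by $G(z,b')$. In particular, $s$ has become
\[
\El\bigl(\El(\In(x.G(x,b'));\We(G(y,b')));\,G(y,b')\bigr),
\]
and one erasure turns this into $D(b')$. Since $b'$ again contains $s$, the process can be repeated indefinitely, starting from $D(s)$.
\end{proof}

From now on substitution is as in Definition~\ref{def:conv}. The two remedies, namely to disregard swaps and to keep an elimination out of subderivations which do not concern it, have counterparts in the theory of explicit substitutions \citep[see][]{Kesner2009}.

\section{Values of derivations}
\label{sec:values}

We write $\oplus$ and $\otimes$ for the natural sum and product of ordinals. Both are associative, commutative and monotone, $\oplus$ is strictly monotone, and $\otimes$ distributes over~$\oplus$. The \emph{finite part} of $\omega\cdot\xi+n$ is $n$. The finite part of a natural sum is the sum of the finite parts.

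Consider the simple types over a base type $o$. Let $D_o$ be the set of countable ordinals, and $D_{\sigma\to\tau}$ the set of weakly monotone maps from $D_\sigma$ to $D_\tau$, ordered pointwise. Each $D_\sigma$ has a least element $0$, and has joins $a\vee b$ and countable suprema, computed pointwise. Assign types $\kappa_A$ and $\tau_A$ to each formula by putting $\kappa_P=o$ for atoms, and
\begin{align*}
\tau_A&=\kappa_A\to o,\\
\kappa_{\opa(A_1,\dots,A_n)}&=\tau_{A_1}\to\dots\to\tau_{A_n}\to\kappa_{A_1}\to\dots\to\kappa_{A_n}\to o.
\end{align*}
Let $K_A=D_{\kappa_A}$ and $T_A=D_{\tau_A}$. An element of $K_A$ represents a way of eliminating $A$, and an element of $T_A$ a way of proving it. We treat $k\in K_{\opa(\vec A)}$ as a function of a tuple $u=(t_1,\dots,t_n,k_1,\dots,k_n)$. The \emph{weight} of $k\in K_A$ is
\[
|k|=k(0)+1,
\]
where $k(0)$ is the value on the zero tuple, or $k$ itself if $\kappa_A=o$.

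An \emph{environment} $\rho$ for a derivation assigns an element of $T_A$ to each label of $A$, and an element of $K_A$ to each occurrence of $A$ in the end-sequent. We write $|\Delta|_\rho$ for the natural sum of the $|\rho\alpha|$ with $\alpha$ in~$\Delta$. When we pass to a premise, every occurrence which has a descendant inherits the value of that descendant. For a premise of $\In$ or a minor premise of $\El$, the environment $\rho[u]$ in addition gives the value $t_i$ to the discharged labels, and $k_i$ to the auxiliary occurrences, which come from entries $p_i$ of the clause.

\begin{defn}\label{def:value}
The \emph{value} $\sem\delta\rho$ is the ordinal defined as follows. In the clauses for $x$, $\We$ and $\In$, $\alpha$ is the occurrence created by the last step, and $A$ is its formula.
\begin{align*}
\sem{x}\rho&=(\rho x)(\rho\alpha)\oplus|\rho\alpha|,\\
\sem{\We(\delta)}\rho&=\sem\delta\rho\oplus|\rho\alpha|,\\
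\sem{\Co(\delta)}\rho&=\sem\delta\rho,\\
\sem{\cut_\alpha(\delta_1,x.\delta_2)}\rho&=\sem{\delta_2}\rho[x\mapsto t]\oplus t(0),
\quad\text{where }t=\lambda k.\sem{\delta_1}\rho[\alpha\mapsto k],\\
\sem{\El_\alpha(\delta;M)}\rho&=\sem\delta\rho[\alpha\mapsto\sem M\rho],\\
\sem{\In(L)}\rho&=R_A(\sem L\rho\vee\rho\alpha)\oplus(\sem L\rho)(0)\oplus|\rho\alpha|.
\end{align*}
For a list $M=\delta_1,\dots,\delta_m$ of premises of a rule for $A$, we put
\[
\sem M\rho=\lambda u.\;\sem{\delta_1}\rho[u]\oplus\dots\oplus\sem{\delta_m}\rho[u]\;\in K_A.
\]
It remains to define $R_A(h)$ for $A=\opa(\vec A)$ and $h\in K_A$. Given a refutation $r$, read $p_i$ as $A_i$ and evaluate $r$ by the clauses for $\cut$ and~$\Co$. A leaf under an environment $\sigma$ gets the value $h(u_\sigma)$. Here the components $t_i$ and $k_i$ of $u_\sigma$ are the joins of the values which $\sigma$ gives to the labels of $p_i$ and to the occurrences of $p_i$ in that leaf, respectively. The root is empty, so the result $r(h)$ does not depend on an environment. Let $R_A(h)$ be the supremum of $r(h)$ over the countably many refutations~$r$.
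\end{defn}

By induction, $r(h)$ is monotone in $h$, and $\sem\delta\rho$ is monotone in $\rho$ and does not depend on labels which are not open in~$\delta$. So the abstractions above belong to the stated domains. Each clause is also monotone in the functions $\sem{\delta_j}$ given by the premises. The summands which involve weights and values at $0$ serve to make the dependence strict.

Let $e(\delta)$ be the number of eliminations in $\delta$.

\begin{lem}\label{lem:weight}
Let $\delta$ have succedent $\Delta$.
\begin{enumerate}
\item[(a)] For every $\rho$ there is a $\xi$ with $\sem\delta\rho=\xi\oplus e(\delta)\oplus|\Delta|_\rho$.
\item[(b)] If $\rho'\le\rho$ and $|\rho'\beta|<|\rho\beta|$ for some $\beta$ in $\Delta$, then $\sem\delta\rho'<\sem\delta\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are by induction on $\delta$.

(a) In every clause but that for $\El$, a value of each premise is a summand, and so is the weight of the newly created occurrence if there is one. Every other occurrence in $\Delta$ has an ancestor, so the induction hypothesis supplies its weight. For $\El_\alpha(\delta_0;M)$, the hypothesis for $\delta_0$ supplies the summands $e(\delta_0)$, $|\Delta_0|_\rho$ and
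\[
|\sem M\rho|=1\oplus\sem{\delta_1}\rho[0]\oplus\dots\oplus\sem{\delta_m}\rho[0].
\]
The $1$ accounts for the last elimination, and the hypothesis for $\delta_1,\dots,\delta_m$ for the rest.

(b) No summand increases. If $\beta$ is created by the last step, its weight is a summand. Otherwise $\beta$ has an ancestor in a premise. If this is the premise of $\We$ or $\Co$, the right premise of a cut, or a major premise, the induction hypothesis applies directly. If it is the left premise of a cut or a premise of $\In$, the summand $t(0)$ or $(\sem L\rho)(0)$ decreases. If it is a minor premise of $\El_\alpha(\delta_0;M)$, then $\sem M\rho'\le\sem M\rho$ and $|\sem M\rho'|<|\sem M\rho|$, and we apply the induction hypothesis to $\delta_0$ and~$\alpha$.
\end{proof}

\begin{lem}\label{lem:replace}
Suppose $\delta'$ has the same succedent as $\delta$ and no new open assumptions. If $\sem{\delta'}\rho<\sem\delta\rho$ for all $\rho$, then replacing a subderivation $\delta$ by $\delta'$ lowers the value of the whole derivation under every environment. If $\sem{\delta'}=\sem\delta$, the replacement preserves the value.
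\end{lem}

\begin{proof}
The second claim is immediate. For the first, it suffices to consider one inference below~$\delta$. The cases are those in the proof of Lemma~\ref{lem:weight}(b). In particular, if $\delta$ ends in a minor premise, then $\sem M\rho$ does not increase and its weight decreases, so Lemma~\ref{lem:weight}(b) applies to the major premise.
\end{proof}

\begin{lem}\label{lem:subst}
Let $\alpha$ be the occurrence in the end-sequent of $\delta_1$ which is substituted for $x$, and let $t=\lambda k.\sem{\delta_1}\rho[\alpha\mapsto k]$. Give all copies of the other occurrences of that sequent the values of their originals. Then
\[
\sem{\delta_2[\delta_1/x]}\rho\le\sem{\delta_2}\rho[x\mapsto t].
\]
\end{lem}

\begin{proof}
By induction on $\delta_2$. If $\delta_2$ is $x$ and its occurrence has value $k$, the two sides are $t(k)$ and $t(k)\oplus|k|$. For any other initial sequent they are equal. The remaining cases follow by monotonicity, since $t$ does not depend on the labels discharged or the occurrences consumed in~$\delta_2$.
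\end{proof}

\section{Strong normalization for multi-conclusion natural deduction}
\label{sec:sn}

\begin{prop}\label{prop:decrease}
Under every environment, detour conversions, substitutions and erasures lower the value of a derivation. Duplications and permutations preserve it.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:replace} we may assume that the conversion is at the root. The contractions which restore the succedent only have the effect that all copies of an occurrence get the same value. Each restoring weakening adds the weight of its occurrence. Write $g=\sem M\rho$.

\emph{Detour.} Let $f=\sem L\rho$ and $h=f\vee g$. The value before the conversion is
\[
R_A(h)\oplus f(0)\oplus g(0)\oplus1.
\]
Consider a leaf of $r$, an environment $\sigma$ for it, and the copy of a premise $\delta_j$ placed on it. By the definition of $u_\sigma$ and monotonicity, the value of that copy under $\rho$ and $\sigma$ is at most $\sem{\delta_j}\rho[u_\sigma]$. This is a summand of $f(u_\sigma)$ or of $g(u_\sigma)$, so it is at most $h(u_\sigma)$, the value of the leaf. By induction on the subtrees of $r$ we get
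\[
\sem{r[L,M]}\rho\le r(h)\le R_A(h).
\]
The weakenings add at most $|\Delta_L|_\rho\oplus|\Delta_M|_\rho$, which is at most $f(0)\oplus g(0)$ by Lemma~\ref{lem:weight}(a).

\emph{Substitution.} By Lemma~\ref{lem:subst}, the new value is at most $\sem{\delta_2}\rho[x\mapsto t]\oplus|\Delta_1|_\rho$. By Lemma~\ref{lem:weight}(a), $t(0)\ge|\Delta_1|_\rho\oplus|0|>|\Delta_1|_\rho$.

\emph{Erasure.} The value changes from $\sem\delta\rho\oplus|g|$ to $\sem\delta\rho\oplus|\Delta_M|_\rho$, and $|\Delta_M|_\rho\le g(0)<|g|$.

\emph{Duplication.} Both values are $\sem\delta\rho[\alpha'\mapsto g,\alpha''\mapsto g]$.

\emph{Permutation.} The clause for $\mathsf J$ uses the value of the side occurrence $\alpha$ only by passing it to the premise~$\delta$. Moreover, $g$ does not depend on the labels discharged or the occurrences consumed by~$\mathsf J$. So it makes no difference whether $\alpha$ is given the value $g$ below $\mathsf J$ or above it. For instance, both sides of a swap with $\El_\beta(\,\cdot\,;M')$ have the value $\sem\delta\rho[\alpha\mapsto g,\beta\mapsto\sem{M'}\rho]$.
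\end{proof}

Let $v(\delta)$ be the value of $\delta$ under the environment which is $0$ everywhere, and let $n(\delta)$ be its finite part. By Lemma~\ref{lem:weight}(a), $e(\delta)\le n(\delta)$.

Call a sequent in a derivation \emph{counted} if it is a premise of an inference, but not the major premise of an elimination. The \emph{depth} of an inference is the number of counted sequents on the path from its conclusion, inclusive, to the root. Let $d(\delta)$ be the sum of the depths of all inferences, and $l(\delta)$ their number. Then $d(\delta)\le l(\delta)^2$. Put
\[
\ord(\delta)=\omega^2\cdot v(\delta)+\omega\cdot\bigl(n(\delta)-e(\delta)\bigr)+\bigl(l(\delta)^2-d(\delta)\bigr).
\]

\begin{thm}\label{thm:main}
For every $X$, proper conversions in $\Nm$ lower $\ord$, and swaps preserve it. Hence every reduction sequence contains only finitely many proper conversions. If $X$ is coherent, every maximal sequence of proper conversions ends in a fully normal derivation.
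\end{thm}

\begin{proof}
By Proposition~\ref{prop:decrease}, detour conversions, substitutions and erasures lower $v$, and the other conversions preserve $v$ and~$n$. A duplication raises~$e$. A permutation preserves $e$ and~$l$. A swap changes no depths. A proper permutation raises by $1$ the depth of the elimination moved and of the inferences above its minor premises, and changes no others. This proves the first two claims.

Now let $X$ be coherent, and suppose no proper conversion applies to~$\delta$. Then $\delta$ has no cuts. If it is not fully normal, take an uppermost elimination whose major premise is the conclusion of an inference~$\mathsf J$. If the eliminated occurrence is principal in $\mathsf J$, a detour conversion, erasure or duplication applies. Otherwise a permutation applies, and it must be a swap. So $\mathsf J$ is an elimination whose major premise has a side occurrence. That premise is not an initial sequent, contrary to our choice.
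\end{proof}

One may prefer, as Zach does, to leave an elimination alone unless it ends a maximal segment. Some swaps are then needed, but they are easily kept from looping. Call a conversion \emph{relevant} if it is a substitution, or if its lower elimination ends a maximal segment and, in the case of a swap, the upper one does not.

This also covers the systems $\Np$ with \emph{specialized} elimination rules, such as modus ponens. In these, a minor premise with clause $p_i\vdash{}$ is omitted and $A_i$ is added to the conclusion. We regard such an inference as a general elimination in which the omitted premise is an initial sequent $x\colon A_i\vdash A_i$, with $x$ discharged.

\begin{cor}
Let $X$ be coherent. In $\Nm$ and in $\Np$, every sequence of relevant conversions is finite, and every maximal one ends in a normal derivation.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, an infinite sequence would eventually consist of swaps. Swaps only rearrange the chains of eliminations linked by major premises, and do not change which eliminations end maximal segments. A relevant swap moves one which does above one which does not, and in a finite chain this can happen only finitely often.

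If a cut-free derivation is not normal, a relevant conversion applies to an uppermost elimination which ends a maximal segment.

Lastly, relevant conversions do not lead out of $\Np$. The label of an omitted premise is bound by its own elimination, so nothing is substituted for it. No maximal segment passes through that premise, so no elimination is moved into it.
\end{proof}

\section{Single-conclusion natural deduction and proof terms}
\label{sec:single}

In the system $\Ns$, every clause and every sequent has at most one entry on the right, and there is no rule~$\Co$. The premises of an introduction have no side occurrences. In an elimination, those minor premises whose clauses have an empty right side all have the succedent of the conclusion. If there are no such premises, that succedent is empty. So an occurrence in the conclusion of an elimination has one or more ancestors.

The conversions are those of Definition~\ref{def:conv}, except that a permutation puts a copy of the elimination on \emph{every} premise which contains an ancestor of~$\alpha$. There are no duplications or swaps. Since $\Delta_1$ is empty in a cut, padded and ordinary substitution agree. Detour conversions stay within $\Ns$: in a fitting refutation only the rightmost leaf has an empty succedent, so only its premise can contribute a side occurrence.

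\begin{thm}\label{thm:single}
Every conversion in $\Ns$ lowers $\ord$. Hence $\Ns$ normalizes strongly. If $X$ is coherent, the irreducible derivations are fully normal.
\end{thm}

\begin{proof}
Definition~\ref{def:value} applies as it stands, with all ancestors of an occurrence inheriting its value. So do the proofs of Lemmas~\ref{lem:weight}--\ref{lem:subst} and Proposition~\ref{prop:decrease}. A permutation therefore preserves~$v$. If it makes two or more copies of the elimination, it raises~$e$. If it makes one, it preserves $e$ and $l$ and raises~$d$. The last claim follows as in Theorem~\ref{thm:main}.
\end{proof}

The typed lambda calculus of \citet[\S11]{Zach2021} is a notation for these derivations. It has a constructor for each introduction rule, a destructor for each elimination rule, and an operator \textsc{subst} for cut. Its $\alpha$- and $\eta$-conversions rename bound labels and add or drop vacuous binders, and we identify terms which differ only in this way. The binders of successive cuts may be collected in one bracket, which makes no difference to the derivation denoted.

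\begin{cor}\label{cor:lambda}
Zach's typed lambda calculus normalizes strongly, for every $X$ and every choice of refutations.
\end{cor}

\begin{proof}
A $\beta$-step is a detour conversion of the typing derivation, and the contraction of a \textsc{subst} redex is a substitution.
\end{proof}

\section{Classical single-conclusion natural deduction}
\label{sec:classical}

For the classical absurdity rule, Zach requires only that $X$ can express a negation and simulate its rules. We make this precise as follows. There is a formula $N(p)$ with a distinguished atom $p$, and we write $\lnot A$ for $N(A)$. There is a derivation $\nu_E$ of $y\colon\lnot p,\,w\colon p\vdash{}$ in $\Ns$. And there is a derivation $\nu_I$ of ${}\vdash\lnot p$ in $\Ns$ which may use additional leaves of the form $z\colon p\vdash{}$. For primitive negation, or for $N(p)=p\mid p$, each of the two consists of one inference. We assume nothing about their shape.

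Let $\nu^A_E$ and $\nu^A_I$ result from putting $A$ for~$p$. If $\delta$ derives $z\colon A,\Gamma\vdash{}$, then $\nu_I^A[z.\delta]$ is the derivation of $\lnot A$ obtained by placing $\delta$ on each additional leaf, with $z$ renamed accordingly. The system $\Ns+\bot_C$ has the further rule
\[
\rul{x\colon\lnot A,\Gamma\vdash{}}{\Gamma\vdash A}{\bot_C}.
\]
Its conclusion may now also begin a maximal segment. We add the usual conversion \citep{Stalmarck1991,RS1994}, which in our notation reads as follows.

\begin{enumerate}
\item[(6)] If $\El(\bot_C(x.\delta);M)$ has succedent $C$, replace it by $\bot_C(y.\delta[\pi/x])$, where $y\colon\lnot C$ is new and
\[
\pi=\nu_I^A\bigl[z.\;\nu_E^C[\El(z;M)/w]\bigr].
\]
If its succedent is empty, replace it by $\delta[\pi/x]$ with $\pi=\nu_I^A[z.\El(z;M)]$.
\end{enumerate}

Each use of this conversion adds a layer of $\nu_I$ and $\nu_E$, and these layers can later be converted against one another. We need a bound on their cost which does not depend on the formulas involved.

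For monotone $F\colon T_A\to D_o$, define $\mathcal I_A(F)\in T_{\lnot A}$ by letting $\mathcal I_A(F)(k)$ be the value of $\nu^A_I$ when its conclusion gets the value $k$, and each additional leaf $z\colon A\vdash{}$ is evaluated as $F(\rho z)$. Let $\mathcal E_A(s,t)$ be the value of $\nu^A_E$ under $y\mapsto s$, $w\mapsto t$. Both $\mathcal I_A$ and $\mathcal E_A$ are monotone. Recalling that $K_p=D_o$, define monotone functions $\varphi_n$ on ordinals by
\[
\varphi_0(\xi)=\xi,\qquad
\varphi_{n+1}(\xi)=\mathcal E_p\Bigl(\mathcal I_p\bigl(\lambda t.\varphi_n(t(\xi)\oplus\xi)\bigr),\ \lambda\eta.\xi\Bigr).
\]
For $k\in K_A$ let
\[
\theta^A_n(k)=\mathcal I_A\bigl(\lambda t.\varphi_n(t(k)\oplus|k|)\bigr).
\]

\begin{lem}\label{lem:uniform}
Let $k\in K_C$ and $t\in T_C$. If $t(k)\le\xi$ and $|k|\le\xi$, then
\[
\mathcal E_C(\theta^C_n(k),t)\le\varphi_{n+1}(\xi).
\]
\end{lem}

\begin{proof}
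Write $B^*$ for $B$ with $C$ put for~$p$. By induction on $B$ we define relations $\preceq$ between $K_{B^*}$ and $K_B$, and between $T_{B^*}$ and~$T_B$. Between $K_C$ and $K_p$, let
\[
k'\preceq\eta\quad\text{iff}\quad k'\le k\text{ and }k'(0)\le\eta.
\]
For other atoms, $\preceq$ on $K_B$ is $\le$. In all remaining cases, $a\preceq b$ means that $a(u)\le b(u')$ whenever the arguments $u$ and $u'$ are related componentwise.

In each case $0\preceq0$, joins of related elements are related, and $a\preceq b$ implies $|a|\le|b|$ for elements of $K_{B^*}$ and~$K_B$. Apart from these operations, Definition~\ref{def:value} uses only abstraction, application, and monotone operations on ordinals. So induction on refutations shows that $h\preceq h'$ implies $R_{B^*}(h)\le R_B(h')$ for compound~$B$. No logical inference of $\nu_E$ or $\nu_I$ introduces or eliminates the atom~$p$. So induction on their subderivations shows that, under related environments, the value of the instance for $C$ is at most the value of the original. For $\nu_I$ this assumes that the additional leaves are evaluated by related functions. Thus
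\[
F\preceq F'\text{ and }t\preceq t'\quad\text{imply}\quad
\mathcal E_C(\mathcal I_C(F),t)\le\mathcal E_p(\mathcal I_p(F'),t').
\]
Now $k\preceq\xi$ and $|k|\le\xi$, so $\lambda s.\varphi_n(s(k)\oplus|k|)\preceq\lambda s.\varphi_n(s(\xi)\oplus\xi)$. Also $t\preceq\lambda\eta.\xi$, because $k'\le k$ implies $t(k')\le t(k)\le\xi$. The claim follows.
\end{proof}

We extend Definition~\ref{def:value} by the clause
\[
\sem{\bot_C(x.\delta)}\rho=(S\otimes|\rho\alpha|)\oplus\sem\delta\rho[x\mapsto0]\oplus|\rho\alpha|,
\]
where $\alpha$ is the occurrence of $A$ in the conclusion, and
\[
S=\sup_n\sem\delta\rho[x\mapsto\theta^A_n(\rho\alpha)].
\]
This is not circular, since $\nu_I$ and $\nu_E$ do not contain $\bot_C$.

\begin{thm}\label{thm:classical}
Every conversion in $\Ns+\bot_C$ lowers $\ord$. Hence $\Ns+\bot_C$ normalizes strongly. If $X$ is coherent, the irreducible derivations are fully normal.
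\end{thm}

\begin{proof}
The new clause is monotone, and its summands include a value of the premise and the weight of the new occurrence. So Lemmas~\ref{lem:weight}--\ref{lem:subst} still hold, and the old conversions are handled as in Theorem~\ref{thm:single}. We show that (6) lowers the value. Let $g=\sem M\rho$ and $S=\sup_n\sem\delta\rho[x\mapsto\theta_n^A(g)]$. The value before the conversion is at least
\[
(S\otimes|g|)\oplus|g|.
\]
The value of $\El(z;M)$ under $\rho[z\mapsto t]$ is $t(g)\oplus|g|$.

If the succedent is empty, the element of $T_{\lnot A}$ defined by $\pi$ is therefore $\theta^A_0(g)$. By Lemma~\ref{lem:subst} the new value is at most $S$, which is less than the old one.

Suppose the succedent is an occurrence $\gamma$ of $C$, and let $k=\rho\gamma$. As $\gamma$ has an ancestor in $M$, Lemma~\ref{lem:weight}(a) gives $|k|+1\le|g|$. Give $y$ the value $\theta^C_n(k)$ and $z$ any value~$t$. By Lemma~\ref{lem:subst}, the value of $\nu^C_E[\El(z;M)/w]$ is at most $\mathcal E_C(\theta^C_n(k),t')$, where
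\[
t'=\lambda k'.\sem{\El(z;M)}\rho[z\mapsto t,\gamma\mapsto k'].
\]
Since $t'(k)=t(g)\oplus|g|\ge|k|$, Lemma~\ref{lem:uniform} bounds this by $\varphi_{n+1}(t(g)\oplus|g|)$. So the element of $T_{\lnot A}$ defined by $\pi$ is at most $\theta^A_{n+1}(g)$. By Lemma~\ref{lem:subst} again,
\[
\sem{\delta[\pi/x]}\rho[y\mapsto\theta^C_n(k)]\le\sem\delta\rho[x\mapsto\theta^A_{n+1}(g)]\le S
\]
for all $n$. In particular, $\sem{\delta[\pi/x]}\rho[y\mapsto0]\le S$. The new value is thus at most
\[
(S\otimes|k|)\oplus S\oplus|k|=\bigl(S\otimes(|k|+1)\bigr)\oplus|k|<(S\otimes|g|)\oplus|g|.
\]
The last claim follows as before, since (6) applies whenever a major premise is the conclusion of~$\bot_C$.
\end{proof}

\section{Ordinal bounds}
\label{sec:ordinals}

In each of our systems, define the \emph{reduction height} $\hgt(\delta)$ as the supremum of $\hgt(\delta')+1$ over all $\delta'$ obtained from $\delta$ by any number of swaps followed by one proper conversion. By the preceding theorems this is well defined, and $\hgt(\delta)\le\ord(\delta)$. If only finitely many refutations are admitted for each connective, the heights are finite by K\"onig's lemma. For the general case we use the reduction of infinite terms due to \citet{Tait1965}.

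\emph{Infinite terms} are generated inductively from typed variables and the constants $0,1$ of type $o$. The operations are abstraction, application and, at type $o$ only, $\oplus$, $\otimes$ and the supremum of a countable family. Terms denote elements of the $D_\sigma$ in the evident way. The \emph{rank} $\|a\|$ is the supremum of $\|b\|+1$ over the immediate subterms $b$ of~$a$. By induction on $a$, we have $\|a[b/x]\|\le\|b\|+\|a\|$. Call a term \emph{small} if its rank is less than $\varepsilon_0$ and its subterms have only finitely many types.

\begin{lem}\label{lem:small}
A closed small term of type $o$ denotes an ordinal less than $\varepsilon_0$.
\end{lem}

\begin{proof}
By induction on the greatest length $m$ of the type of a subterm. If all subterms have type $o$, the term $a$ is built from $0$ and $1$ by $\oplus$, $\otimes$ and suprema. Induction on $a$ shows that it denotes at most $\omega^{\omega^{\|a\|}}$, because the natural sum and product of two ordinals $\le\omega^{\omega^\xi}$ are at most $\omega^{\omega^\xi\cdot2}$.

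Otherwise, consider a subterm whose type has length~$m$. It is not a variable, since the abstraction binding it would have a longer type. It is not an application, since its function part would have a longer type. So it is an abstraction. For the same reason it is neither an argument nor the body of an abstraction, and so it is the function part of a redex.

On subterms with types shorter than $m$, define $a'$ by putting $((\lambda x.b)c)'=b'[c'/x]$ for these redexes, and letting $'$ commute with the operations in all other cases. Then $a'$ has the same denotation as $a$, and all its subterms have types shorter than~$m$. Also $\|a'\|\le\omega^{\|a\|}$ by induction. In the case of a redex this holds because
\[
\|b'[c'/x]\|\le\omega^{\|c\|}+\omega^{\|b\|}\le\omega^{\|a\|}.
\]
So $a'$ is small, and the induction hypothesis applies.
\end{proof}

\begin{thm}\label{thm:upper}
For every derivation $\delta$ in $\Nm$, $\Ns$ or $\Ns+\bot_C$, we have $\hgt(\delta)\le\ord(\delta)<\varepsilon_0$.
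\end{thm}

\begin{proof}
We show that $\sem\delta$ is denoted by a small term, with a free variable for each label and occurrence of the end-sequent. Small terms are closed under the finitary operations. Zeros, joins and weights are denoted by terms of finite rank. For fixed $A$, each $r(h)$ is denoted by a term of finite rank whose types come from a finite set independent of~$r$. So $R_A$ is denoted by a small term. This covers all clauses of Definition~\ref{def:value}, and also $\mathcal I_A$ and~$\mathcal E_A$.

For $\bot_C$, it follows that there is a closed small term $\Psi$ with $\varphi_{n+1}=\Psi(\varphi_n)$ for all~$n$. Hence $S$ is denoted by $\sup_n\,(\lambda\varphi.a)(\Psi^n(\lambda\xi.\xi))$, where $a$ is a small term independent of~$n$. This term is small as well.

By Lemma~\ref{lem:small}, $v(\delta)<\varepsilon_0$, and $\ord(\delta)<\omega^2\cdot(v(\delta)+1)$.
\end{proof}

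To see that the bound is optimal, let $X$ consist of the biconditional with its usual rules. The introduction rule has the clauses $p_1\vdash p_2$ and $p_2\vdash p_1$. One elimination rule has the clauses ${}\vdash p_1$ and $p_2\vdash{}$, and the other is its mirror image. A refutation may run through the two introduction clauses any number of times, and so a detour conversion can iterate a derivation. The following proof combines this with the familiar link between iteration at higher types and ordinal exponentiation \citep[see][]{Danner1999}.

\begin{thm}\label{thm:lower}
For the biconditional, the supremum of the reduction heights is $\varepsilon_0$, both in $\Ns$ and in $\Nm$. This holds even if only detour conversions and substitutions are used.
\end{thm}

\begin{proof}
Let $A_0$ be an atom and $A_{j+1}=A_j\leftrightarrow A_j$. For derivations $a,b$ with succedent $A_j$ and $f$ with succedent $A_{j+1}$, and labels $x,y,z$ of $A_j$, abbreviate
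\[
\lambda x.b=\In(x.b,\;y.y),\qquad f\,a=\El(f;\,a,\;z.z).
\]
These are derivations in both systems. Consider the refutation which starts from ${}\vdash p_1$, resolves $n\ge1$ times with $p_1\vdash p_2$, using $p_2\vdash p_1$ in between, and ends with $p_2\vdash{}$. After the substitutions, it converts $(\lambda x.b)\,a$ into $b_n$, where $b_0=a$ and $b_{i+1}=b[b_i/x]$. The case $n=1$ is ordinary $\beta$-reduction. Also, if $x$ is not open in $f$, then $(\lambda x.f\,x)\,a$ reduces to the $n$-fold application $f^na$ for every $n\ge1$.

Define sets $H_j(\xi)$ of derivations with succedent $A_j$ by
\begin{align*}
H_0(\xi)&=\{a:\hgt(a)\ge\xi\},\\
H_{j+1}(\xi)&=\{f: f\,a\in H_j(\eta+\omega^\xi)\text{ for all $\eta$ and all }a\in H_j(\eta)\}.
\end{align*}
Induction on $j$ gives two facts. If $a$ reduces to a member of $H_j(\xi)$, then $a\in H_j(\xi)$. And if $a\in H_j(\xi_n)$ for all $n\ge1$, then $a\in H_j(\sup_n\xi_n)$, since $\eta+\omega^\xi$ is continuous in~$\xi$.

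Let $c_0$ be an initial sequent for $A_0$, let $c_1=\lambda x.x$, and let $c_{j+2}=\lambda w.\lambda x.w\,x$, with labels chosen so that $c_j$ has succedent~$A_j$. We claim that $c_j\in H_j(0)$. For $c_0$ this is trivial. For $c_1$ it holds because $c_1a$ reduces to $a$ in at least one step.

Let $f\in H_{j+1}(\xi)$ and $a\in H_j(\eta)$. For every $n\ge1$, the derivation $c_{j+2}\,f\,a$ reduces to $f^na$, which is in $H_j(\eta+\omega^\xi\cdot n)$. By the two facts, $c_{j+2}\,f\,a\in H_j(\eta+\omega^{\xi+1})$. So $c_{j+2}\,f\in H_{j+1}(\xi+1)$, which proves the claim.

Put $\zeta_0=0$ and $\zeta_{i+1}=\omega^{\zeta_i}$. By induction on $i\le m$, we have $c_m\,c_{m-1}\cdots c_{m-i}\in H_{m-i}(\zeta_i)$. Hence $\hgt(c_m\cdots c_0)\ge\zeta_m$, and $\sup_m\zeta_m=\varepsilon_0$.
\end{proof}

\begin{cor}
$\mathsf{ACA}_0$ does not prove that $\Ns$ for the biconditional has no infinite reduction sequence. The same holds for its lambda calculus, and for proper conversions in $\Nm$.
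\end{cor}

\begin{proof}
The finite reduction sequences from all derivations, with the refutations used recorded, form a primitive recursive tree. By Theorem~\ref{thm:lower} its rank is at least $\varepsilon_0$, and hence so is the order type of its Kleene--Brouwer ordering. $\mathsf{ACA}_0$ proves that the Kleene--Brouwer ordering of a tree without infinite paths is a well-ordering \citep[\S V.1]{Simpson2009}. But by the theorem of \citet{Gentzen1943}, in its standard form for $\mathsf{ACA}_0$, every primitive recursive ordering which $\mathsf{ACA}_0$ proves to be a well-ordering has order type less than~$\varepsilon_0$.
\end{proof}

\section{Quantifiers}
\label{sec:quantifiers}

\citet[\S13]{Zach2021} also gives rules for quantifiers $\mathsf Q\vec x\,(A_1,\dots,A_n)$. The discharged assumptions and auxiliary occurrences of their premises are instances $A_i(\vec t\,)$, subject to eigenvariable conditions. A detour is replaced by a tree of cuts and contractions over copies of the derivations of the premises, in which terms have been substituted for eigenvariables. The other conversions are as before, with eigenvariables renamed where necessary.

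\begin{prop}
In the multi-conclusion and single-conclusion systems with such quantifiers, every reduction sequence contains only finitely many proper conversions, and every reduction height is less than $\varepsilon_0$.
\end{prop}

\begin{proof}
Delete all individual terms and bound variables. Atomic formulas become propositional atoms, $\mathsf Q$ becomes an $n$-ary connective, and all instances of $A_i$ become the same formula. A quantifier rule becomes a rule in the sense of \S\ref{sec:rules}, possibly with repeated variables in its clauses. Substitution of terms for eigenvariables has no effect on the image of a derivation, so the tree which replaces a detour becomes $r[L,M]$ for a fitting refutation~$r$. Thus each conversion is mapped to a conversion of the same kind, and Theorems~\ref{thm:main}, \ref{thm:single}, \ref{thm:classical} and~\ref{thm:upper} apply.
\end{proof}

\begin{thebibliography}{99}

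\bibitem[Abel(2021)]{Abel2021}
A.~Abel, On model-theoretic strong normalization for truth-table natural deduction, \emph{TYPES 2020}, LIPIcs 188, 2021, article 4.

\bibitem[Avron and Lev(2001)]{AL2001}
A.~Avron and I.~Lev, Canonical propositional Gentzen-type systems, \emph{IJCAR 2001}, LNCS 2083, 2001, 529--544.

\bibitem[Baaz et~al.(1993)]{BFZ1993}
M.~Baaz, C.~G. Ferm\"uller and R.~Zach, Systematic construction of natural deduction systems for many-valued logics, \emph{23rd International Symposium on Multiple-Valued Logic}, 1993, 208--213.

\bibitem[Danner(1999)]{Danner1999}
N.~Danner, Transfinite iteration functionals and ordinal arithmetic, arXiv:math/9908127, 1999.

\bibitem[David and Nour(2003)]{DN2003}
R.~David and K.~Nour, A short proof of the strong normalization of classical natural deduction with disjunction, \emph{Journal of Symbolic Logic} 68 (2003), 1277--1288.

\bibitem[Gandy(1980)]{Gandy1980}
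R.~O. Gandy, Proofs of strong normalization, \emph{To H.~B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}, Academic Press, 1980, 457--477.

\bibitem[Gentzen(1943)]{Gentzen1943}
G.~Gentzen, Beweisbarkeit und Unbeweisbarkeit von Anfangsf\"allen der transfiniten Induktion in der reinen Zahlentheorie, \emph{Mathematische Annalen} 119 (1943), 140--161.

\bibitem[Geuvers et~al.(2019)]{GGH2019}
H.~Geuvers, I.~van der Giessen and T.~Hurkens, Strong normalization for truth table natural deduction, \emph{Fundamenta Informaticae} 170 (2019), 139--176.

\bibitem[Geuvers and Hurkens(2017)]{GH2017}
H.~Geuvers and T.~Hurkens, Deriving natural deduction rules from truth tables, \emph{Logic and Its Applications}, LNCS 10119, 2017, 123--138.

\bibitem[Geuvers and Hurkens(2023)]{GH2023}
H.~Geuvers and T.~Hurkens, Classical natural deduction from truth tables, \emph{TYPES 2022}, LIPIcs 269, 2023, 2:1--2:27.

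\bibitem[Kesner(2009)]{Kesner2009}
D.~Kesner, A theory of explicit substitutions with safe and full composition, \emph{Logical Methods in Computer Science} 5 (2009), no.~3.

\bibitem[Melli\`es(1995)]{Mellies1995}
P.-A. Melli\`es, Typed $\lambda$-calculi with explicit substitutions may not terminate, \emph{TLCA 1995}, LNCS 902, 1995, 328--334.

\bibitem[Parigot(1997)]{Parigot1997}
M.~Parigot, Proofs of strong normalisation for second order classical natural deduction, \emph{Journal of Symbolic Logic} 62 (1997), 1461--1479.

\bibitem[von Plato(2001)]{Plato2001}
J.~von Plato, Natural deduction with general elimination rules, \emph{Archive for Mathematical Logic} 40 (2001), 541--567.

\bibitem[van de Pol and Schwichtenberg(1995)]{PS1995}
J.~van de Pol and H.~Schwichtenberg, Strict functionals for termination proofs, \emph{TLCA 1995}, LNCS 902, 1995, 350--364.

\bibitem[Rehof and S{\o}rensen(1994)]{RS1994}
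N.~J. Rehof and M.~H. S{\o}rensen, The $\lambda_\Delta$-calculus, \emph{TACS 1994}, LNCS 789, 1994, 516--542.

\bibitem[Simpson(2009)]{Simpson2009}
S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem[St{\aa}lmarck(1991)]{Stalmarck1991}
G.~St{\aa}lmarck, Normalization theorems for full first order classical natural deduction, \emph{Journal of Symbolic Logic} 56 (1991), 129--149.

\bibitem[Streicher and Reus(1998)]{SR1998}
T.~Streicher and B.~Reus, Classical logic, continuation semantics and abstract machines, \emph{Journal of Functional Programming} 8 (1998), 543--572.

\bibitem[Tait(1965)]{Tait1965}
W.~W. Tait, Infinitely long terms of transfinite type, \emph{Formal Systems and Recursive Functions}, North-Holland, 1965, 176--185.

\bibitem[Zach(2021)]{Zach2021}
R.~Zach, Cut elimination and normalization for generalized single and multi-conclusion sequent and natural deduction calculi, \emph{Review of Symbolic Logic} 14 (2021), 645--686; arXiv:2001.00662.

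\end{thebibliography}

\end{document}
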